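# A Short Proof of the Multivariate Lower Bounds for Longest Common Subsequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Künnemann (SODA 2018) determined the conditional complexity of the longest common subsequence problem (LCS) for every way of fixing its seven classical parameters to powers of the input length. Under the Orthogonal Vectors Hypothesis, the problem needs time $\min\{d,\delta\Delta,\delta m\}^{1-o(1)}$, except over the binary alphabet, where the bound is $\min\{d,\delta\Delta,\delta M/n\}^{1-o(1)}$.

We give a short proof of both bounds, for all parameter settings and all alphabets. The proof is self-contained and does not even use the known quadratic hardness of LCS. Its starting point is that it is already hard to decide whether two binary strings have an alignment that matches every zero of the first and every one of the second.

## 1 Introduction

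A longest common subsequence of two strings can be found in quadratic time, and no polynomially faster algorithm exists unless the Strong Exponential Time Hypothesis (SETH) fails [ABV15, BK15]. Many inputs are easier. Let the strings have lengths $n\ge m$, let an LCS omit $\Delta$ letters of the longer and $\delta$ letters of the shorter, and let $d$ be the number of dominant pairs. Classical algorithms run in time $\tilde O(n+d)$ [Apo86], $\tilde O(n+\delta m)$ [Hir77] and $\tilde O(n+\delta\Delta)$ [WMMM90]; see the survey in [BK18].

Bringmann and Künnemann [BK18] proved that the best of these three is conditionally optimal, whichever polynomial values the parameters are promised to take. The only exception is the binary alphabet. There they found an $O(n+\delta M/n)$ algorithm, where $M$ counts matching pairs, and proved a correspondingly weaker tight bound.

Their hardness proof is long. It imports the gadgets of [BK15] for one hard core and develops a second core for instances with small $\delta$. It then handles small alphabets by eight separate constructions, each with its own computation of the LCS length.

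### 1.1 Our Approach and Informal Results

We prove the same lower bounds from a single hard core. Binary strings $x,y$ always satisfy
$$L(x,y)\le \#_0(x)+\#_1(y).$$
We reduce Orthogonal Vectors to deciding whether equality holds. Equality forces every zero of $x$ and every one of $y$ to be matched. Hence we never compare the scores of competing alignments: one lost letter rules an alignment out. This has three consequences.

* The reduction becomes a statement about the lengths of the gaps between ones (Lemma 8.1). It needs no alignment gadgets or normalized vector gadgets.
* Small $\delta$ is obtained by repeating the construction and counting ones (Lemma 8.2). This replaces the 1vs1/2vs1 gadget of [BK18].
* Padding for $\delta$, $\Delta$ and $d$ can be placed in front of the core, over the same two letters, at the cost of one sentence in the correctness proof. All constant alphabets then follow from one lemma (Lemma 10.1).

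### 1.2 Related Work

The theorems are due to [BK18], and so are several supporting ideas, all of which we prove again. These are the parameter relations and the counting behind them (Section 5), sums and crossed sums (Lemma 6.1), padding by sums (Section 7), and writing copies of a letter in decreasing order of alphabets (Section 9.2). Lemma 6.2 extends their binary generator of dominant pairs so that it also replaces their second generator. Lemma 6.3 is a shorter form of their dominant pair reduction.

The closest result we know to Lemma 8.1 is the hardness of subsequence matching with gap constraints [DKMS22]. Forcing a traversal to change phase, which it can do only at an orthogonal pair, is familiar from the Fréchet distance [Bri14] and regular expressions [BI16]. Offering one safe place fewer than there are pieces to be placed underlies the 1vs1/2vs1 gadget and the hardness of episode matching [BGMSW22]. We have not found the hardness of the equality above in the literature.

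## 2 Preliminaries

We write $\#_c(x)$ for the number of occurrences of the letter $c$ in $x$. A *matching pair* of $x,y$ is a pair $(i,j)$ with $x[i]=y[j]$. An *alignment* is a sequence of matching pairs that increases strictly in both coordinates.

### 2.1 Parameter Definitions

Let $L(x,y)$ be the largest size of an alignment, and put $L[i,j]=L(x[1..i],y[1..j])$. The pair $(i,j)$ is *$k$-dominant* if $L[i,j]=k$ while $L[i-1,j]$ and $L[i,j-1]$ are smaller. Every dominant pair is a matching pair. The other parameters of $(x,y)$ are:

* the lengths $n=|x|$ and $m=|y|$;
* the deletion numbers $\Delta=|x|-L$ and $\delta=|y|-L$;
* the alphabet size $\sigma$;
* the number $M$ of matching pairs and the number $d$ of dominant pairs.

As in [BK18], an *instance* of LCS has $|x|\ge|y|$, and each of its letters occurs in both strings. Intermediate pairs of strings need not satisfy these two conditions.

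### 2.2 Hardness Hypothesis

In the Orthogonal Vectors problem (OV) we receive lists $A,B$ of vectors in $\{0,1\}^D$. We must decide whether some $u\in A$ and $v\in B$ satisfy $u_cv_c=0$ for all $c$.

**Orthogonal Vectors Hypothesis (OVH).** *For no $\varepsilon>0$ can OV with $|A|=|B|=N$ and $D=N^{o(1)}$ be solved in time $O(N^{2-\varepsilon})$.*

SETH implies OVH [Wil05].

## 3 Formal Statement of Results

A *parameter setting* $\alpha$ assigns an exponent $\alpha_p\ge0$ to each $p\in\{m,L,\delta,\Delta,\sigma,M,d\}$. For $\gamma\ge1$, the problem $\mathrm{LCS}^\gamma(\alpha)$ asks for $L(x,y)$ on instances with $n^{\alpha_p}/\gamma\le p(x,y)\le\gamma n^{\alpha_p}$ for all $p$. If $\alpha_\sigma=0$ and $\Sigma$ is a fixed alphabet with at least two letters, then $\mathrm{LCS}^\gamma(\alpha,\Sigma)$ also requires the alphabet to be $\Sigma$. A setting is *non-trivial* if, for some $\gamma$, it has arbitrarily long instances.

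**Theorem 3.1 (Large alphabet; Theorem 3.3 of [BK18]).** *Assume OVH. For every non-trivial $\alpha$ there is a $\gamma$ such that $\mathrm{LCS}^\gamma(\alpha)$ needs time $T^{1-o(1)}$, where $T=\min\{d,\delta\Delta,\delta m\}$.*

**Theorem 3.2 (Small alphabet; Theorem 3.4 of [BK18]).** *Assume OVH. For every non-trivial $(\alpha,\Sigma)$ there is a $\gamma$ such that $\mathrm{LCS}^\gamma(\alpha,\Sigma)$ needs time $T^{1-o(1)}$, where*
$$T=\begin{cases}\min\{d,\delta\Delta,\delta m\}&\text{if }|\Sigma|\ge3,\\ \min\{d,\delta\Delta,\delta M/n\}&\text{if }|\Sigma|=2.\end{cases}$$

We share two conventions with [BK18]: algorithms take time $\Omega(n)$, and reductions may compute the numbers $\lceil n^{\alpha_p}\rceil$. We neither use nor reprove the other results of that paper, namely the classification of settings, the binary algorithm and the extension to branching programs.

## 4 Hardness Proof Overview

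Fix a non-trivial setting. From now on a bare parameter $p$ denotes its *target* $n^{\alpha_p}$, and $p(x,y)$ denotes its value on given strings. Thus $T=n^\tau$ for a constant $\tau$. If $\tau\le1$, the bound $\Omega(n)$ suffices, so **we assume $\tau>1$ throughout**.

A *scale* is a function $n^\beta$ with constant $\beta>0$. Quantities used as lengths or counts are rounded up. Hidden constants never depend on $n$, on $D$ or on the vectors.

**Definition 4.1.** An *encoder of capacity $C$* is an algorithm that does the following for some constant $\eta>0$, all large $n$ and all $D\le n^\eta$. It fixes sizes $N_A,N_B$ with $N_AN_B=\Omega(C/D^2)$, reads lists $A,B$ of these sizes, and outputs strings $x,y$ and a threshold $\rho$. It takes total time $O(|x|+|y|)$, and $L(x,y)\ge\rho$ holds if and only if $A,B$ contain an orthogonal pair.

**Proposition 4.2.** *There is an encoder of capacity $T$ whose outputs satisfy $p(x,y)=\Theta(p)$ for all $p\in\{L,\delta,\Delta,\sigma,M,d\}$. Every letter occurs in both strings, and the alphabet is $\Sigma$ if the setting prescribes it.*

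*Proof of Theorems 3.1 and 3.2.* The targets satisfy $n=\max\{L,\Delta\}$, $m=\max\{L,\delta\}$ and $\delta\le\Delta$ (Lemma 5.2). If an output has $|x|<|y|$, exchange its strings. The smaller deletion number is still $\Theta(\delta)$ and the larger is $\Theta(\Delta)$. So the lengths are $\Theta(n)$ and $\Theta(m)$, and all outputs are instances of the setting for one constant $\gamma$.

Suppose these instances can be solved in time $O(n^{\tau-\varepsilon})$. We may assume $\tau-\varepsilon\ge1$. Given an OV instance with $n$ vectors per list, cut the lists into groups of sizes $N_A$ and $N_B$, repeating vectors to fill the last groups. Both sizes are $O(n)$, since the encoder reads its input. Hence there are $O(n^2D^2/T)$ pairs of groups. Encoding and solving all of them takes time $O(n^{2-\varepsilon}D^2)$, which contradicts OVH. ∎

**Organization.** Sections 5–7 collect the relations, tools and paddings. Section 8 builds the hard core. Sections 9 and 10 prove Proposition 4.2 for settings $\alpha$ and $(\alpha,\Sigma)$, respectively.

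## 5 Parameter Relations

For strings $x,y$ and a letter $c$, let $\mu_c$ be the smaller and $\nu_c$ the larger of $\#_c(x)$ and $\#_c(y)$.

**Lemma 5.1.** *All strings $x,y$ satisfy the following.*

1. $d(x,y)\le L(x,y)\sum_c\mu_c$.
2. *$d(x,y)\le(3\lambda+2)L(x,y)$, where $\lambda=\sum_{c\ne0}\mu_c$.*
3. *If $y$ and some prefix of $x$ have an alignment that misses at most $h$ letters of each, then $d(x,y)\le2(h+1)L(x,y)$.*

*Proof.* We count the $k$-dominant pairs for a fixed $k\le L(x,y)$. Since $L[\cdot,\cdot]$ is monotone, each position of either string lies in at most one of them. So at most $\mu_c$ of them carry the letter $c$, which gives (1).

If a $k$-dominant pair joins the $r$-th zero of $x$ to the $s$-th zero of $y$, then $\min\{r,s\}\le k\le\min\{r,s\}+\lambda$. So $r$ or $s$ lies in $[k-\lambda,k]$, and there are at most $2(\lambda+1)$ such pairs. The other letters contribute at most $\lambda$, which gives (2).

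For (3), a $k$-dominant pair $(i,j)$ has $i,j\ge k$. Suppose $i,j>k+h$. Then the given alignment has a $k$-th pair, and both its coordinates are at most $k+h$. This gives $L[i-1,j-1]\ge k$, a contradiction. So $i$ or $j$ lies in $[k,k+h]$. ∎

**Lemma 5.2.** *The targets of a non-trivial setting satisfy*
$$n=\max\{L,\Delta\},\qquad m=\max\{L,\delta\},\qquad \delta\le\Delta,\qquad \sigma\le m,$$
$$d\le\min\{M,\,Lm,\,L\Delta,\,L^2\sigma\},\qquad L^2/\sigma\le M\le Ln.$$
*If $|\Sigma|=2$, then $M\ge nd/L$ and $M\ge Lm$. If $|\Sigma|=3$, then $M\ge md/L$.*

*Proof.* Targets are powers of $n$, and the setting has arbitrarily long instances. It therefore suffices to prove each relation up to a constant factor for the actual parameters of an instance.

The first line and $d\le M$ are immediate. The other bounds on $d$ follow from Lemma 5.1(1) and (3), since $\mu_c\le L\le\sum_c\mu_c\le m$ and $\Delta\ge1$. Next, $M=\sum_c\mu_c\nu_c$ and $n\le\sum_c\nu_c\le2n$. Hence $M\le2Ln$, and $M\ge\sum_c\mu_c^2\ge L^2/\sigma$ by Cauchy–Schwarz.

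For a fixed alphabet, name the letters so that $\mu_0\ge\mu_1\ge\cdots$. Then $\mu_0=\Omega(L)$. Also $\mu_1=\Omega(d/L)$, by Lemma 5.1(2) and $\mu_1\ge1$. For two letters this gives $M\ge\mu_1n=\Omega(nd/L)$.

If $m\le|\Sigma|L$, the last two relations follow from $M=\Omega(L^2)$ and $M\ge d$. Otherwise, the most frequent letter of each string occurs in it at least $m/|\Sigma|>L$ times, so these two letters differ. Thus two letters have $\nu_c=\Omega(m)$. If $|\Sigma|=2$, one of them is $0$, so $M=\Omega(Lm)$. If $|\Sigma|=3$, one of them is $0$ or $1$, so $M=\Omega(md/L)$. ∎

We use these relations freely. Together with $\tau>1$ they show that $n<d\le M$, and that $L$, $\delta$, $\Delta$, $d/L$ and $M/n$ are scales.

## 6 Technical Tools and Constructions

Let $(x_1,y_1),\dots,(x_r,y_r)$ be pairs over disjoint alphabets. Their *sum* is $(x_1\cdots x_r,\;y_1\cdots y_r)$, and their *crossed sum* is $(x_1\cdots x_r,\;y_r\cdots y_1)$.

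**Lemma 6.1.**

1. *Prefixing both strings with $w$ increases $L$ and $d$ by exactly $|w|$.*
2. *In a sum, all parameters add up.*
3. *In a crossed sum, the lengths, $\sigma$, $M$ and $d$ add up, and the LCS length is $\max_iL(x_i,y_i)$.*

*Proof.* (1) Equal first letters can be matched greedily. So the new table has $L[i,j]=\min\{i,j\}$ when $\min\{i,j\}\le|w|$, and elsewhere it is the old table, shifted and increased by $|w|$.

(2, 3) An alignment of the sum consists of one alignment for each pair. An alignment of the crossed sum lies within a single pair. In both cases all matching pairs lie in the rectangles $x_i\times y_i$. On such a rectangle, including its zeroth row and column, the table is that of $(x_i,y_i)$ plus a constant. ∎

### 6.1 Generating dominant pairs

**Lemma 6.2.** *Let $w$ have length $t\ge2$ and contain $0$ only as its last letter. If $x$ starts with $w^{R+N}$ and $y$ starts with $0^Rw^N$, then there are at least $RNt$ dominant pairs $(i,j)$ with $j-L[i,j]\le R$.*

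*Proof.* Fix $0\le e\le R$ and a nonempty prefix $p$ of $w^N$. The prefixes $w^ep$ of $x$ and $0^Rp$ of $y$ have the common subsequence $0^ep$.

Consider any alignment of these prefixes of size $e+|p|$. It matches $f\ge e$ letters of $0^R$. The $f$-th zero of $x$ is at position $ft$, so in $x$ the alignment reaches at least position
$$ft+(e+|p|-f)=|w^ep|+(f-e)(t-1).$$
Hence $f=e$, and the alignment uses the last letter of both prefixes. So $(|w^ep|,\,R+|p|)$ is a dominant pair of the required kind. ∎

### 6.2 Dominant pair reduction

**Lemma 6.3.** *Let $h\ge1$, and let $0,1$ be two letters that may or may not occur in $x,y$. Put*
$$z=\#_0(y)+h,\qquad U=0^z\,1^h\,y\,0^h,\qquad V=1^h\,0^z.$$
*Then:*

1. $\delta(Ux,Vy)=\min\{h,\delta(x,y)\}$.
2. $d(Ux,Vy)\le2(h+1)|Vy|$.
3. *Every dominant pair $(i,j)$ of $(x,y)$ with $j-L[i,j]<h$ shifts to a dominant pair of $(Ux,Vy)$.*

*Proof.* We show that all prefixes $\tilde x,\tilde y$ of $x,y$ satisfy
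$$\delta(U\tilde x,V\tilde y)=\min\{h,\delta(\tilde x,\tilde y)\}.\tag{$*$}$$
The inequality "$\le$" holds because both $0^z\tilde y$ and $V$ are subsequences of $U$.

For "$\ge$", take an alignment that misses $e<h$ letters of $V\tilde y$, of which $f$ lie in $V$. Some one of $V$ is matched. So the matched zeros of $V$, of which there are at least $z-f$, have their partners to the right of the initial block $0^z$ of $U$. The rest of $U$ has exactly $z$ zeros and ends with $h>f$ of them. These partners therefore reach at least position $|U|-f$, and at most $f$ letters of $\tilde y$ are matched into $U$. Dropping those matches shows $\delta(\tilde x,\tilde y)\le(e-f)+f=e$.

This proves $(*)$ and (1). For a pair as in (3), the values of $\delta(\tilde x,\tilde y)$ at $(i,j)$, $(i-1,j)$ and $(i,j-1)$ are at most $h$. By $(*)$, all three table entries grow by exactly $|V|$, so the pair stays dominant.

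Finally, $Vy$ and the prefix $0^z1^hy$ of $Ux$ both become $0^zy$ after $h$ deletions. Lemma 5.1(3) gives (2). ∎

## 7 Paddings

Let $\mu=\min\{M/\Delta,\sqrt M\}$. Then $\mu(\mu+\Delta)=\Theta(M)$. Also $1\le\mu\le L$, because $n\le M\le L\max\{L,\Delta\}$. Let $w$ be a string of length $L$ in which $\min\{\sigma,L\}$ letters occur as evenly as possible. Let $v$ consist of $\sigma$ distinct letters, and let $\bar v$ be its reverse. We use four pairs.

| Pair | $L$ | $\delta$ | $\Delta$ | $\sigma$ | $M$ | $d$ |
|---|---|---|---|---|---|---|
| $Z_M=(2^{\mu+\Delta},2^\mu)$ | $\mu$ | $0$ | $\Delta$ | $1$ | $\Theta(M)$ | $\mu$ |
| $Z_\delta=(3,3^{\delta+1})$ | $1$ | $\delta$ | $0$ | $1$ | $\delta+1$ | $1$ |
| $Z_L=(w,w)$ | $L$ | $0$ | $0$ | $\min\{\sigma,L\}$ | $O(L^2/\sigma+L)$ | $L$ |
| $Z_\sigma=(v,\bar v)$ | $1$ | $\sigma-1$ | $\sigma-1$ | $\sigma$ | $\sigma$ | $\sigma$ |

To *add* a pair to an encoder means to take the sum of that pair with each output, and to raise $\rho$ by the pair's LCS length. Common prefixes are added in the same way.

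**Lemma 7.1.** *For a setting $\alpha$, Proposition 4.2 follows from any encoder of capacity $T$ that has $d(x,y)=\Theta(d)$ and $p(x,y)=O(p)$ for all other $p$, and uses each letter in both strings.*

*Proof.* Add $Z_M$, $Z_\delta$ and $Z_L$ over fresh letters. If $\sigma>L$, add $Z_\sigma$ too; in that case $m>L$, so $\sigma\le m=\delta\le\Delta$. Every table entry used is at most a constant times its target, and each of $L,\delta,\Delta,\sigma,M$ reaches its target in some row. Apply Lemma 6.1(2). ∎

## 8 Hard Core

### 8.1 From vectors to gaps

Let $q$ and $g$ be sequences of positive integers. We say that $q$ *fits into* $g$ if some contiguous part of $g$ can be cut into nonempty intervals, one for each entry of $q$ in order, so that the sum of each interval is at most its entry.

Put $P=3D+1$. For $u,v\in\{0,1\}^D$, define two blocks of length $P$:
$$G(u)=(3,3,3+u_1,\ \ 3,3,3+u_2,\ \ \dots,\ \ 3,3,3+u_D,\ \ 2),$$
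$$Q(v)=(7,\ \ 4-v_1,4,4,\ \ 4-v_2,4,4,\ \ \dots,\ \ 4-v_D,4,4).$$
Let $g(A)$ be the concatenation of the blocks $G(u)$ for $u\in A$, written three times in a row. Let $q(B)$ consist of a single $2$, then the blocks $Q(v)$ for $v\in B$, and then a closing block $(7,4,\dots,4,2)$ of length $P-2$.

**Lemma 8.1.** *Let $1\le|B|\le|A|$. Then $q(B)$ fits into $g(A)$ if and only if $A,B$ contain an orthogonal pair.*

*Proof.* In $g(A)$, two adjacent entries sum to between $5$ and $7$, and three sum to at least $8$. So each $7$ of $q(B)$ may take any one or two entries, and every other entry of $q(B)$ must take exactly one.

Number $g(A)$ from $1$, so that its 2s are at the multiples of $P$. Number $q(B)$ from $0$, so that its last index is $\equiv-2\pmod P$. If the interval of entry $j$ ends at position $p_j$, call $p_j-p_0-j$ the *lag* at $j$. The lag starts at $0$. It changes only at 7s, and at each 7 it may stay or rise by one. The remaining conditions for a fit are these:

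* The first entry must face a $2$. That is, $P$ divides $p_0$.
* The last entry must face a $2$. That is, the final lag is $\equiv2\pmod P$.
* No entry $4-v_c=3$ may face an entry $4$.

The entry $4-v_c$ has index $\equiv3c-1\pmod P$. With lag $0$ or $2$ it faces a $3$ or a $2$, which is always allowed. With lag $1$ it faces $3+u_c$, where $u$ is the same vector for the whole block $Q(v)$. Hence $Q(v)$ may have lag $1$ exactly when this $u$ is orthogonal to $v$.

In a fit the lag reaches at least $2$. So it equals $1$ throughout some block $Q(v)$, and there is an orthogonal pair.

Conversely, let $u,v$ be orthogonal. Choose $p_0$ so that $Q(v)$ starts at the copy of $G(u)$ in the middle third of $g(A)$. Raise the lag at the $7$ of $Q(v)$ and at the next $7$, and nowhere else. There are at least $|B|$ blocks on each side of this copy of $G(u)$, so all intervals lie within $g(A)$. ∎

### 8.2 From gaps to strings

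**Lemma 8.2 (Core).** *Let $R,S,\delta',\Delta'$ be scales with $R\le\Delta'$. There is an encoder over $\{0,1\}$ of capacity $\min\{\delta',R\}\cdot\min\{\Delta',S\}$ with these properties.*

1. *The threshold is $\rho=\#_0(x)+\#_1(y)$, and it does not depend on $A$.*
2. *$\#_0(x)=O(R+S)$ and $\#_1(y)=O(S)$.*
3. *$|y|-\rho$ and $\delta(x,y)$ are $\Theta(\delta')$, and $\Delta(x,y)=\Theta(\Delta')$.*
4. *$x$ starts with $(10)^{R+S}$, $y$ starts with $0^R(10)^S$, and $y$ has no two adjacent ones.*

*Proof.* **Construction.** Put
$$a=\min\{\delta',R\},\qquad b=\min\{a,S\},\qquad k=\lfloor\min\{\Delta',S\}/b\rfloor\ge1,\qquad K=64a.$$
Then $kb\le S$. Also $ka\le\min\{\Delta',R+S\}$, because either $a=b$, or $b=S$ and $k=1$.

Let $D\le b$. The list $B$ has $\lfloor b/D\rfloor$ vectors. The list $A$ consists of $k$ groups $A_1,\dots,A_k$ of $\lfloor a/D\rfloor$ vectors each. This gives the stated capacity.

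For a sequence $g$, write $\langle g\rangle=1\,0^{g_1}\,1\,0^{g_2}\cdots1\,0^{g_r}\,1$. Let $Y=\langle q(B)\rangle$. Since $q(B)$ has fewer than $8b$ entries, $\#_1(Y)\le8b$ and $|Y|\le K$.

The sequence $g(A_i)$ has at most $12a$ entries, with sum at most $48a$. Let $X_i$ be $\langle g(A_i)\rangle$ with at least $8$ zeros attached on each side, so that $\#_0(X_i)=K$ exactly. Note that $\#_1(Y)\le\#_1(X_i)\le K$. The output is
$$\begin{aligned}
x&=(10)^{R+S}\;1^{\Delta'}\;0^{2kK}\;\;X_1\,Y\,X_2\,Y\cdots Y\,X_k,\\
y&=0^R(10)^S\;0^{\delta'}\;0^{2kK}\;\;0^K\,(Y\,0^K)^k.
\end{aligned}$$
Thus $y$ has $k$ copies of $Y$, and $x$ has only $k-1$.

**Correctness.** Every alignment has size at most $\rho=\#_0(x)+\#_1(y)$. Equality holds exactly when it matches all zeros of the first string and all ones of the second. Call such an alignment *perfect*.

Suppose $A_i,B$ contain an orthogonal pair, so that $q(B)$ fits into $g(A_i)$. Match the ones of $Y$ to the ones of $X_i$ at the cut points of the fit. The zeros of $X_i$ between two cut points can all be matched into the corresponding gap of $Y$. Hence $X_i$ and $0^KY0^K$ have a perfect alignment.

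Use this alignment for the $i$-th copy of $Y$ in $y$. On both sides of it, match each remaining block $0^K$ to the zeros of an $X_j$, and each remaining $Y$ to a $Y$. Finally, match the two blocks $0^{2kK}$, and embed $0^R(10)^S$ in $(10)^{R+S}$, which has equally many zeros. The result is perfect.

Conversely, take a perfect alignment. No one of a copy of $Y$ in $y$ is matched to the left of the block $0^{2kK}$ of $x$, because fewer than $2kK$ letters of $y$ would remain to match that block. So these ones are matched into the pieces $X_1,Y,\dots,Y,X_k$.

Consecutive ones of $Y$ have at most $7$ zeros between them. Since all zeros of $x$ are matched, the same holds for their partners. Ones in different pieces are separated by at least $8$ zeros. So all ones of a copy of $Y$ are matched into a single piece.

The $k-1$ pieces $Y$ have too few ones for $k$ copies, so some copy is matched into an $X_i$. Its ones cut a part of $g(A_i)$ into nonempty intervals. All zeros of an interval are matched into the corresponding gap of $Y$, so this is a fit. Lemma 8.1 gives an orthogonal pair.

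**Parameters.** Properties (1), (2) and (4) can be read off the construction. For the upper bounds in (3), delete $0^{\delta'}$ and the last $Y0^K$ from $y$. The same string arises from $x$ by deleting $R+\Delta'+\sum_i\#_1(X_i)$ ones. Hence
$$\delta(x,y)\le\delta'+2K=O(\delta'),\qquad \Delta(x,y)\le R+\Delta'+kK=O(\Delta').$$
For the lower bounds,
$$\delta(x,y)\ge|y|-\rho=\#_0(y)-\#_0(x)\ge\delta',\qquad \Delta(x,y)\ge|x|-\rho=\#_1(x)-\#_1(y)\ge\Delta'.\qquad∎$$

Taking all four scales equal to $n$ already proves the quadratic lower bound for binary LCS.

## 9 Hardness for Large Alphabet

We construct the encoder required by Lemma 7.1. Put $s=\min\{L,\sqrt d\}$.

### 9.1 Many deletions: $\delta\ge s$

Let $r=d/s^2$. Apply Lemma 8.2 with all four scales equal to $s$, to $r$ parts of the list $A$ and the same list $B$. The $r$ resulting pairs share one threshold. Each has lengths $O(s)$ and, by Lemma 6.2, has $\Theta(s^2)$ dominant pairs and $\Theta(s^2)$ matching pairs.

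Take their crossed sum over disjoint alphabets. By Lemma 6.1(3), this is an encoder of capacity $d\ge T$. It has $2r$ letters, lengths $O(rs)$ and $L(x,y)=O(s)$, and both $d(x,y)$ and $M(x,y)$ are $\Theta(d)$.

If $r=1$, then $rs\le\delta$. Otherwise $s=L\le\delta$, so $r=d/L^2\le\sigma$ and $rs=d/L\le m=\delta$. In both cases there are $O(\sigma)$ letters and the lengths are $O(\delta)$. The latter bounds both deletion numbers as required.

### 9.2 Few deletions: $\delta<s$

Now $m=L$, and hence $d\le L^2$. Put $S=T/\delta=\min\{d/\delta,\Delta,L\}\ge\delta$. Apply Lemma 8.2 with this $S$, with $R=\delta'=\delta$ and with $\Delta'=S$. We obtain capacity $T$ and strings $x,y$ of length $O(S)$. Let
$$\theta=|y|-\rho=\#_0(y)-\#_0(x)=\Theta(\delta).$$

**Reducing the matching pairs.** Let $W=\theta+\lceil S/\sigma\rceil$. A position preceded by $z$ zeros in its own string gets the *colour* $\lfloor z/W\rfloor$. Form $y^*$ by replacing each letter $c$ of colour $f$ in $y$ with the new letter $(c,f)$. Form $x^*$ by replacing each letter $c$ of colour $f$ in $x$ with the two letters $(c,f+1)\,(c,f)$, omitting letters that do not occur in $y^*$.

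Colours never decrease along $y^*$, so an alignment uses at most one of the two copies. Hence $L(x^*,y^*)\le L(x,y)$.

Conversely, let $(i,j)$ belong to a perfect alignment of $x,y$. The number of zeros before $j$ exceeds the number before $i$ by the number of unmatched zeros before $j$. This excess lies in $[0,\theta]$, so the colour of $j$ equals that of $i$ or exceeds it by one. The alignment therefore carries over to $x^*,y^*$. Thus $\delta(x^*,y^*)\le\theta$ if and only if there is an orthogonal pair.

There are $O(1+S/W)=O(\sigma)$ letters. Each occurs $O(W)$ times in $y^*$, because $y$ has no adjacent ones.

**Reducing the dominant pairs.** Apply Lemma 6.3 to $x^*,y^*$ with $h=\theta+1$ and two fresh letters, and call the result $x',y'$. With the threshold $|y'|-\theta$, this is still an encoder of capacity $T$. Every letter occurs in both strings, and the lengths are $O(S)=O(\min\{L,\Delta\})$. Moreover,
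$$\delta(x',y')=O(\delta),\qquad d(x',y')=O(\delta S)=O(d),$$
$$M(x',y')=O(SW)=O(d+L^2/\sigma)=O(M).$$

**Reaching the target $d$.** Put $R=\min\{\Delta,\sqrt d\}$ and $\ell=d/R$, so that $R\le\ell\le L$. Put $t=1+\min\{\sigma,\ell/R\}$ and $N=\ell/t=\Omega(R)$. Let $w$ consist of $t$ distinct fresh letters, the last of which we call $0$. Add the pair
$$(0^Rw^{R+N},\ w^{R+N}).$$
Its lengths are $O(\ell)$, it has $O(\sigma)$ letters, and its second string is obtained from the first by $R\le\Delta$ deletions. It has $\Theta(R\ell)=\Theta(d)$ dominant pairs, by Lemma 6.2 with the strings exchanged and by Lemma 5.1(3). Its number of matching pairs is
$$O(tN^2)=O(\ell^2/t)=O(L^2/\sigma+d)=O(M).$$

Lemma 7.1 now applies in both cases. This completes the proof of Theorem 3.1. ∎

## 10 Hardness for Small Constant Alphabet

Here the target $\sigma$ is $1$, so $d\le L^2\le M$. One binary encoder serves all alphabets.

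**Lemma 10.1.** *Let $\kappa,\delta',\Delta'$ be scales with $\kappa\le L$, $\delta'\le\Delta'$ and $d\le\kappa\min\{L,\Delta'\}$. There is an encoder $E(\kappa,\delta',\Delta')$ over $\{0,1\}$ of capacity $C=\min\{d,\delta'\Delta',\delta'\kappa\}$ with*
$$\#_0(x)=O(L),\qquad\#_1(y)=O(\kappa),$$
$$\delta(x,y)=\Theta(\delta'),\qquad\Delta(x,y)=\Theta(\Delta'),\qquad d(x,y)=\Theta(d).$$
*Consequently $L(x,y)=O(L)$, $\#_0(y)=O(L+\delta')$ and $\#_1(x)=O(\kappa+\Delta')$.*

*Proof.* Apply Lemma 8.2 with
$$R=\min\{L,\ \Delta',\ \delta'd/C\},\qquad S=d/R=\max\{d/L,\ d/\Delta',\ C/\delta'\}\le\kappa.$$
The capacity is the least of $\delta'\Delta'$, $\delta'S$, $RS$ and $R\Delta'$. The first three are clearly at least $C$. So is the fourth, since $R\ge\min\{L,\delta'\}$ and $L\Delta'\ge d$.

Lemma 8.2 gives all claims except the one about $d$. Lemma 6.2 with $w=10$ gives at least $RS\ge d$ dominant pairs with $j-L[i,j]\le R$. For the upper bound, recall that $L(x,y)\le\rho=O(R+S)$.

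* If $S\le R$, then Lemma 5.1(2) gives $d(x,y)=O(RS)$.
* If $S>R=\Delta'$, then Lemma 5.1(3) with $h=O(\Delta')$ gives $d(x,y)=O(RS)$.
* Otherwise $R<S\le L$ and $R<\Delta'$. Hence $R=\delta'd/C\ge\delta'$ and $S=C/\delta'\le\Delta'$, and so $|y|=O(S)$.

In the last case, apply Lemma 6.3 with an $h=\Theta(R)$ that exceeds both $R$ and the upper bound on $\delta(x,y)$. This leaves $\delta(x,y)$ unchanged, so the new threshold is $\rho+|V|$. By parts (2) and (3) of that lemma, the new strings have $\Theta(RS)$ dominant pairs. The other claims survive because $|V|\le|U|=O(S)$ and $S\le\min\{\kappa,L,\Delta'\}$. ∎

### 10.1 Alphabet size 2

Put $\kappa=M/n$. By Lemma 5.2, $\kappa\le L$ and $d\le\kappa L$. If $\Delta<L$, then $n=L$, so $\kappa=L$ and $d\le\kappa\Delta$. Hence $E(\kappa,\delta,\Delta)$ exists, and its capacity is $T$.

Add the common prefix $1^\kappa0^L$. By Lemma 6.1(1), the parameters $L$, $\delta$, $\Delta$ and $d$ now meet their targets. The zeros form $O(Lm)=O(M)$ matching pairs, and the ones form $O(n\kappa)=O(M)$. Each of the $\Theta(n)$ positions of the first string has at least $\kappa$ matches. So $M$ meets its target too.

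### 10.2 Alphabet size at least 3

Let $\Sigma=\{0,1,2,\dots\}$. We first reach the targets $\delta$ and $d$ without using the letter $2$.

* **If $\delta\le L$,** take $E(L,\delta,\min\{\Delta,L\})$. Its capacity is $T$, since $m=L$, and its strings have length $O(L)$.
* **If $\delta>L$ and $|\Sigma|\ge4$,** take $E(L,L,L)$, which has capacity $d$ and lengths $O(L)$. Add $Z_\delta$.
* **If $\delta>L$ and $|\Sigma|=3$,** take $E(d/L,L,\delta)$, which has capacity $d$, and exchange its two strings. The zeros form $O(L^2)$ matching pairs. The ones form $O(md/L)$, which is $O(M)$ by Lemma 5.2.

In each case the capacity is at least $T$, and $\delta$ and $d$ meet their targets. The values of $L$, $\Delta$ and $M$ are at most constant multiples of theirs, and each string has $O(L)$ zeros.

Now add $Z_M$, which uses the letter $2$ and brings $\Delta$ and $M$ to their targets. Then add a common prefix consisting of $0^L$ and one copy of every letter of $\Sigma$. This brings $L$ to its target and makes the alphabet $\Sigma$. It leaves $\delta$ and $\Delta$ unchanged, and it adds $O(L)=O(d)$ dominant pairs and $O(L^2+n)=O(M)$ matching pairs.

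This completes the proof of Proposition 4.2, and with it that of Theorem 3.2. ∎
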